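\documentclass[11pt,oneside,a4paper]{amsart}
\usepackage{amsmath,amssymb}

\title{The stable locus of an object on a K3 surface}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\A}{\mathcal A}
\newcommand{\D}{\mathcal D}
\newcommand{\E}{\mathcal E}
\newcommand{\G}{\mathcal G}
\newcommand{\K}{\mathcal K}
\newcommand{\M}{\mathcal M}
\newcommand{\N}{\mathcal N}
\newcommand{\Cone}{\mathcal C}
\renewcommand{\P}{\mathcal P}
\newcommand{\ha}{\tfrac12}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Stab}{\operatorname{Stab}}
\newcommand{\Step}[1]{\par\smallskip\noindent\textsc{Step #1.} }

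\begin{document}

\begin{abstract}
We prove that the set of stability conditions on a projective K3 surface in which a given object of positive Mukai square is stable is either empty or contractible, provided that no $A_2$-pair of spherical objects is orthogonal to the object. The proviso is vacuous in Picard rank one. In every Picard rank, the stability conditions in which all objects of a given smooth projective moduli space of dimension at least four remain stable form a contractible set.
\end{abstract}

\maketitle

\section{Introduction}

The space of stability conditions on a K3 surface covers an explicit period domain \cite{B2}, and the effect of crossing a single wall in it is well understood \cite{BM2}. The global behaviour of a fixed object is less clear. The covering has infinitely many sheets, and nothing in the local theory prevents an object which has become unstable from becoming stable again on a distant sheet, or on another connected component. The same issue arises in \cite[Section 16]{B2}, where Bridgeland proposes to decide whether a Fourier--Mukai transform preserves stability by comparing chambers. This criterion can only be necessary if the same stable objects never recur in two different chambers.

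The aim of this paper is to rule out such recurrence. The main result is Theorem \ref{main}, which is an analogue, for the locus where a given object is stable, of Bridgeland's conjecture on the whole space.

\subsection{}
Let $X$ be a complex projective K3 surface of Picard rank $\rho$ and $\D(X)$ its bounded derived category. Mukai vectors lie in an even lattice $\N(X)$ of signature $(2,\rho)$, and $(v(E),v(F))=-\chi(E,F)$. A root is a vector of square $-2$. Write $\Stab(X)$ for the space of all numerical stability conditions with the support property, and
\[\pi\colon\Stab(X)\to\N(X)\otimes\C,\qquad Z(E)=(\pi(\sigma),v(E)),\]
for the central charge map. The group of autoequivalences acting trivially on $H^*(X,\Z)$ is denoted $\Aut^0\D(X)$, and the twist \cite{ST} in a spherical object $S$ is denoted $T_S$.

Let $\E$ be a nonempty set of objects with a common Mukai vector $v$. The basic case is that of a single object. Put
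\begin{align*}
U(\E)&=\{\sigma\in\Stab(X):\text{all $E\in\E$ are stable in $\sigma$, of the same phase}\},\\
\E^\perp&=\{F\in\D(X):\Hom^*(F,E)=0\text{ for all }E\in\E\},
\end{align*}
and consider the following condition.
\begin{equation}
\text{There are no spherical objects $S,S'\in\E^\perp$ with $\chi(S,S')=\pm1$.}\tag{$*$}
\end{equation}
It holds whenever the lattice $v^\perp$ contains no root system of type $A_2$. In particular it always holds if $\rho=1$ and $v^2>0$.

\begin{thm}\label{main}
Suppose that $v^2>0$, that $U(\E)$ is nonempty, and that $(*)$ holds. Then $U(\E)$ is contractible.

Moreover, there is a set $\Sigma\subset\E^\perp$ of spherical objects whose twists generate a right-angled Artin group $B$, such that $\pi\colon U(\E)\to\pi(U(\E))$ is the universal cover, with deck group generated by $B\cap\Aut^0\D(X)$ and the shift $[2]$.
\end{thm}

The image $\pi(U(\E))$ is described in Section \ref{sproof} in terms of a convex cone. The theorem has the following two consequences.

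\begin{cor}\label{auto}
Let $E$ be stable in $\sigma$, with $v(E)^2>0$, and suppose that $\E=\{E\}$ satisfies $(*)$. If $\Phi\in\Aut^0\D(X)$ and $\Phi(E)$ is also stable in $\sigma$, then up to an even shift $\Phi$ is a product of twists and inverse twists in spherical objects orthogonal to $E$. In particular $\Phi(E)$ is a shift of $E$.
\end{cor}

\begin{cor}\label{moduli}
Let $X$ be any projective K3 surface, let $v\in\N(X)$ be primitive with $v^2>0$, and let $\sigma$ lie on no wall for $v$. Then the set of stability conditions in which all objects of the moduli space $M_\sigma(v)$ are stable of the same phase is contractible.
\end{cor}

Thus if chambers are bounded only by those walls on which some object really does become unstable, an autoequivalence $\Phi$ takes the objects of $M_\sigma(v)$ to those of $M_\tau(\Phi(v))$, up to shift, precisely when $\Phi(\sigma)$ and $\tau$ lie in the same chamber.

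\subsection{}
The proof begins by moving a general point of $U(\E)$ to one with $\operatorname{Im}Z=(v,-)$. In the corresponding heart, morphisms to the objects of $\E$ detect all cohomology objects outside $\E^\perp$. We show, without assuming $(*)$, that such a heart is determined by its intersection with $\E^\perp$. These intersections are then compared by twisting a test object until its cohomology is as small as possible. At the minimum the cohomology has so many endomorphisms that, by Riemann--Roch, it must be concentrated in one degree.

\subsection{}
The closest earlier work is that of Bayer and Macr\`\i\ \cite{BM1,BM2}. They map each chamber to the ample cone of its moduli space using essentially the vector $\ell$ of Section \ref{scentral}, and they classify the walls. Bayer and Bridgeland \cite{BB} proved that the distinguished component is contractible and preserved by all autoequivalences when $\rho=1$. For general $\rho$, Fan, Lee and Li \cite{FLL} have reduced contractibility to a convexity property of masses, whose proof they announce. We use neither result. We do use Ouchi's theorem \cite{Ou} that every component is a translate of the distinguished one.

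Several of our tools are borrowed. The estimates on self-extensions go back to Mukai \cite{Mu}, and Ishii and Uehara \cite{IU} used twists to reduce the size of the cohomology of a complex. The device of aligning an isotropic class with $v$ is due to Minamide, Yanagida and Yoshioka \cite{MYY}. The final nerve argument is modelled on work of Charney and Davis \cite{CD}.

The results fall short of a complete answer in two ways. Objects with $v^2\leq0$ are not treated, and I have not been able to remove $(*)$ from Theorem \ref{main}. Nor does the paper prove Bridgeland's conjecture \cite[Conjecture 1.2]{B2} itself.

\section{Stability conditions and tilts}

We use the notation $\sigma=(Z,\P)$ of \cite{B1,B2}, abbreviate $(x,v(F))$ to $(x,F)$, and write $\hom^i$ for $\dim\Hom^i$. Let $\P^+(X)$ be the usual component of the set of vectors in $\N(X)\otimes\C$ whose real and imaginary parts span a positive definite plane. Let $\P_0^+(X)\subset\P^+(X)$ be the complement of the locally finite union of the hyperplanes $\delta^\perp$, where $\delta$ runs over the roots. The following facts are known. By (S1) it is enough to know the others on the distinguished component.

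\begin{itemize}
\item[(S1)] The map $\pi\colon\Stab(X)\to\P_0^+(X)$ is a covering, and $\Aut^0\D(X)$ acts simply transitively on its fibres \cite[Theorem 1.1]{B2}, \cite[Theorem 1.3]{Ou}.

\item[(S2)] For every $\sigma$, each nonzero $w\in\N(X)$ with $w^2\geq-2$ is the class of a semistable object. See \cite[Theorem 2.15]{BM2} for general $\sigma$; the remaining cases follow from (S3).

\item[(S3)] Given $\sigma$ and $w$, the following hold for all $\tau$ near $\sigma$. Every $\tau$-semistable object of class $w$ is $\sigma$-semistable. An object $G\in\P_\sigma(\phi)$ of class $w$ is $\tau$-stable precisely if $\arg Z_\tau(K)<\arg Z_\tau(G)$ for all proper nonzero subobjects $K\subset G$ in $\P_\sigma(\phi)$. These subobjects have only finitely many classes. This is the local finiteness of walls; see \cite[Section 9]{B2}.

\item[(S4)] Objects with no negative self-extensions form an algebraic stack \cite{Li}. Those with $\End=\C$ form a smooth open substack \cite{In}. The semistable objects and the stable objects of a given class and phase form open substacks \cite{To}.

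\item[(S5)] Call $\sigma$ geometric if all skyscraper sheaves are stable of the same phase. A geometric stability condition is determined by this phase and its central charge. Every $\sigma$ is taken into the closure of the geometric ones by an autoequivalence fixing the class $(0,0,1)$ \cite[Corollary 11.3 and proof of Proposition 13.2]{B2}.
\end{itemize}

A heart will always mean the heart of a bounded t-structure. Recall that an inclusion of hearts is an equality. The rest of this section collects four lemmas of a standard kind.

\begin{lemma}\label{const}
Along a path on which $\operatorname{Im}Z$ is constant, the categories $\P((0,1])$ and $\P(1)$ are constant. Likewise $\P(\ha)$ is constant if $\operatorname{Re}Z$ is.
\end{lemma}

\begin{proof}
Take $\sigma,\tau$ with the same $\operatorname{Im}Z$ and with phases differing by less than $\frac18$. Let $F\in\P_\sigma((0,1])$, and let $F'\to F\to F''$ be its $\tau$-truncation at phase $1$. If $F'\neq0$ then $\operatorname{Im}Z(F')<0$, so there is a nonzero map $G\to F'$ from a $\sigma$-semistable object of phase $>1$. This is impossible because $\Hom(G,F)=\Hom(G,F''[-1])=0$. The dual argument shows that $F$ has no $\tau$-factors of phase $\leq0$. So the two hearts agree, and $\P(1)$ is the subcategory of this heart on which $\operatorname{Im}Z$ vanishes. The last statement follows by rotation.
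\end{proof}

\begin{lemma}\label{spec}
Let $H^j$ denote cohomology with respect to a heart in $\D(X)$. For any objects $F,G$ the space $\bigoplus_j\Hom^1(H^jF,H^{j+q}G)$ is a subquotient of the space of maps $F\to G[q+1]$ which vanish on cohomology.
\end{lemma}

\begin{proof}
By Serre duality the spectral sequence
\[E_2^{p,q}=\bigoplus_j\Hom^p(H^jF,H^{j+q}G)\Longrightarrow\Hom^{p+q}(F,G)\]
is concentrated in $0\leq p\leq2$, so the column $p=1$ survives. The edge map to the column $p=0$ is the action on cohomology.
\end{proof}

Given a heart $\A$ and an object $F$, put $H(F)=\bigoplus_jH^j(F)\in\A$ and $u(F)=v(H(F))$.

\begin{lemma}\label{tilt}
Let $S$ be a spherical object which is simple in $\A$. Then $T_S(\A)$ is the tilt of $\A$ generated by $S[-1]$ and the objects $G\in\A$ with $\Hom(S,G)=0$. Similarly $T_S^{-1}(\A)$ is generated by $S[1]$ and the objects $G\in\A$ with $\Hom(G,S)=0$. For any $F$ one has $u(T_S^{\pm1}F)=u(F)+d^\pm_S(F)\,v(S)$, where
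\begin{align*}
d_S^+(F)&=(u(F),S)+2\hom(H(F),S),\\
d_S^-(F)&=(u(F),S)+2\hom(S,H(F)).
\end{align*}
In particular $d_S^+(F)+d_S^-(F)=2\hom^1(S,H(F))\geq0$.
\end{lemma}

\begin{proof}
Take $G\in\A$. Since $S$ is simple and rigid, the map $\Hom(S,G)\otimes S\to G$ is injective and its cokernel receives no maps from $S$. This gives the required torsion pair. The triangle defining $T_S(G)$ shows that its cohomology lies in degrees $0$ and $1$, with $H^1$ a sum of copies of $S$. Also $\Hom(S,T_SG)=\Hom(S[1],G)=0$. Thus $T_S(\A)$ is contained in the tilt, and hence equals it. The case of $T_S^{-1}$ is dual.

Computed in the heart $T_S^{-1}(\A)$, the total cohomology of $F$ therefore has class $u(F)-2\hom(H(F),S)\,v(S)$. Applying the reflection $y\mapsto y+(y,S)\,v(S)$ induced by $T_S$ gives the first formula. The second is proved in the same way.
\end{proof}

Suppose that the roots orthogonal to a vector $\mho_0\in\P^+(X)$ are $\pm\delta_1,\dots,\pm\delta_k$, with the $\delta_i$ pairwise orthogonal. As coordinates near $\mho_0$ take the numbers $z_i=(\mho,\delta_i)$ and the projection of $\mho$ to $\bigcap\delta_i^\perp$. Let $V$ be a sufficiently small product of discs in the $z_i$ and a ball in the remaining coordinates.

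\begin{lemma}\label{turn}
Let $\tilde V$ be a connected component of $\pi^{-1}(V)$, and suppose that an object $S$ of class $\delta_i$ is stable at some point of $\tilde V$. Then $S$ is stable on all of $\tilde V$. The self-map of $\tilde V$ obtained by lifting the positive half-turn of $z_i$ is $T_S$.
\end{lemma}

\begin{proof}
On $V$, every nonzero class of square $\geq-2$ other than the $\pm\delta_j$ has larger $|Z|$ than $\delta_i$. So wherever $S$ is semistable its stable factors have classes $\pm\delta_j$, and by linear independence it is stable. This proves the first claim.

It is enough to check the second claim at one point. Fix all coordinates except $z_i$, and choose a very general $\theta\in\R$. When $z_i\in\R e^{i\pi\theta}$, every stable object with phase in $\theta+\Z$ has class $\pm\delta_i$, and so is a shift of $S$. Take $\sigma$ in which $S$ has phase $\theta+1$, and let $\sigma'$ be obtained by the half-turn which lowers this phase to $\theta$.

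Push both points slightly into the half-plane $\operatorname{Im}(e^{-i\pi\theta}z_i)>0$ and join them by a segment parallel to its boundary. Applying Lemma \ref{const} and passing to the limit gives
\[\P_\sigma((\theta,\theta+1))\subset\P_{\sigma'}([\theta,\theta+1]).\]
Now $S\in\P_{\sigma'}(\theta)$, and $S[1]$ has no maps to objects of $\P_\sigma((\theta,\theta+1])$. Hence
\[\P_\sigma((\theta,\theta+1])\subset\P_{\sigma'}([\theta,\theta+1))=T_S\big(\P_{\sigma'}((\theta,\theta+1])\big),\]
the equality being Lemma \ref{tilt}. So $\sigma$ and $T_S(\sigma')$ have the same heart and the same central charge.
\end{proof}

\section{Central stability conditions}\label{scentral}

From now on fix $\E$ and $v$ with $v^2>0$ and $U(\E)\neq\emptyset$. Condition $(*)$ will not be needed until Section \ref{stwist}. By (S3) the set $U(\E)$ is open.

The lattice $L=v^\perp\subset\N(X)$ has signature $(1,\rho)$. If a stability condition satisfies $Z(v)=iv^2$ then
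\[\pi(\sigma)=-\ell+i(v+\eta)\qquad\text{with }\ell,\eta\in L_\R,\]
and we use $(\ell,\eta)$ as coordinates. Such a vector lies in $\P^+(X)$ precisely when $\ell$ belongs to a certain component $\Cone$ of the positive cone of $L_\R$ and $(\ell,\eta)^2/\ell^2-\eta^2<v^2$. This condition is preserved on replacing $\eta$ by $t\eta$ with $0\leq t\leq1$.

Let $\Omega\subset U(\E)$ be the subset where $Z(v)=iv^2$ and the objects of $\E$ have phase $\ha$. The action of $\C$ on $\Stab(X)$ gives $U(\E)\cong\C\times\Omega$.

Call a stability condition \emph{central} if $Z(v)=iv^2$ and $\eta=0$, so that
\[Z(F)=-(\ell,F)+i(v,F).\]
The hyperplanes in $\Cone$ orthogonal to roots of $L$ will be called \emph{mirrors}; they cut $\Cone$ into Weyl chambers. By (S1) and Lemma \ref{const}, each connected component of the set of central stability conditions maps homeomorphically onto a Weyl chamber, and has a constant heart $\A=\P((0,1])$. We call $\A$ a central heart, write $C(\A)$ for the chamber, and write $\sigma(\A,\ell)$ for the stability condition over $\ell\in C(\A)$. The objects of $\A$ with $(v,F)=0$ form the Serre subcategory $\A_0=\P(1)$, which has finite length.

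A central heart will be called an \emph{$\E$-heart} if $\sigma(\A,\ell)\in\Omega$ for some $\ell$. The next lemma shows that these exist.

\begin{lemma}\label{flow}
Let $\sigma\in\Omega$ have coordinates $(\ell,\eta)$. Then the path $(\ell,t\eta)$, $0<t\leq1$, lies in $\P_0^+(X)$, and its lift through $\sigma$ lies in $\Omega$. If $\ell$ is on no mirror, the same holds for $0\leq t\leq1$.
\end{lemma}

\begin{proof}
Fix $E\in\E$. Any other stable object $F$ of phase $\ha$ has $(v,F)=\hom^1(E,F)\geq0$, so $(v,-)$ is non-negative on $\P(\ha)$. Let $\delta$ be a root with $(\ell,\delta)=0$, with its sign chosen so that $(v+\eta,\delta)>0$. By (S2) it is the class of an object of $\P(\ha)$. Hence $(v,\delta)\geq0$, and $(v+t\eta,\delta)>0$ for $0<t\leq1$. This also holds at $t=0$ unless $\delta\in L$. Now apply Lemma \ref{const}.
\end{proof}

\begin{lemma}\label{chamber}
Let $\A$ be a central heart. Distinct simple objects of $\A_0$ have non-negative Mukai pairing, and the non-spherical ones have classes in $\overline\Cone$. Every root of $L$ which is positive on $C(\A)$ is a sum of classes of simple objects of $\A_0$, and
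\[C(\A)=\{\ell\in\Cone:(\ell,S)>0\text{ for all spherical simple objects }S\in\A_0\}.\]
\end{lemma}

\begin{proof}
The pairing of distinct simple objects is $\hom^1$. A non-spherical simple object has non-negative square and is positive on $C(\A)$, so its class lies in $\overline\Cone$. The statement about roots follows from (S2). The right-hand side is therefore a convex set which contains $C(\A)$ and meets no mirror.
\end{proof}

Let $\G$ be a nonempty set of objects whose classes are positive multiples of $v$. Say that $F$ is \emph{$\G$-regular} if $\Hom^k(F,G)=0$ for all $k\neq1$ and all $G\in\G$.

\begin{lemma}\label{regular}
Let $\A$ be a central heart containing $\G$.
\begin{itemize}
\item[(a)] If $F$ is $\G$-regular then $H^j(F)\in\A_0\cap\G^\perp$ for $j\neq0$. If $F\in\G^\perp$ this holds for all $j$. Thus $\A\cap\G^\perp$ is a heart in $\G^\perp$, and is contained in $\A_0$.
\item[(b)] If the objects of $\G$ are stable in some $\sigma(\A,\ell)$, then $\A\cap\G^\perp$ consists of those $F\in\A_0$ with $\Hom(G,F)=0$ for all $G\in\G$, and is closed under subobjects and quotients.
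\item[(c)] If $\A'$ is another central heart containing $\G$, and $\A\cap\G^\perp=\A'\cap\G^\perp$, then every $\G$-regular object of $\A'$ lies in $\A$.
\end{itemize}
\end{lemma}

\begin{proof}
For the values of $j$ in (a), Lemma \ref{spec} gives $\Hom^1(H^jF,G)=0$. On the other hand $\chi(H^jF,G)\leq0$ because $H^jF\in\A$. So all the groups $\Hom^k(H^jF,G)$ vanish.

In (b), an object $F\in\A_0$ has $\Hom(F,G)=0$ and $\chi(F,G)=0$, so $\hom(G,F)=\hom^1(G,F)$. On $\A_0$ the functor $\Hom(G,-)$ is left exact and $\Hom^1(G,-)$ is right exact. This gives both claims.

In (c), the cohomology objects $H^j(F)$ with $j\neq0$, taken with respect to $\A$, lie in $\A'$ by (a). If one of them were nonzero, then the lowest or the highest would give a nonzero morphism of negative degree between objects of $\A'$.
\end{proof}

\section{Constructing test objects}

This section constructs objects which are stable in several stability conditions at once. We use the local description of the moduli stack of semistable objects \cite{AS,CPZ,Da}. Let $\bigoplus K_i^{\oplus\alpha_i}$ be polystable, and let $Q$ be a quiver whose double has $\hom^1(K_i,K_j)$ arrows from $i$ to $j$. The symmetrised Euler form of $Q$ is then $\chi$. \'Etale locally over the good moduli space, the stack near this object is isomorphic to the stack of $\alpha$-dimensional representations of the preprojective algebra of $Q$. Stable objects correspond to simple representations.

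\begin{lemma}\label{cb}
Let $G$ be semistable of class $w\in2\N(X)$, with $w^2>0$, and suppose that $(w,K)\geq0$ for every stable factor $K$ of $G$. Suppose also that either $G$ is indecomposable or all these inequalities are strict. Then $G$ lies in the closure of the substack of stable objects.
\end{lemma}

\begin{proof}
Let $(Q,\alpha)$ be associated to the stable factors of $G$. If $Q$ were disconnected then $G$ would split as a sum of two objects with orthogonal classes. When the inequalities are strict both classes have positive square. They then span a positive definite plane on which $Z$ has real rank one, which is impossible. So in either case $Q$ is connected, and $\alpha$ lies in the fundamental region.

By results of Crawley-Boevey \cite[Theorems 1.2 and 8.1]{CB}, the space of $\alpha$-dimensional representations is then irreducible with simple general member, except in three cases:
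\begin{itemize}
\item[(I)] $Q$ is extended Dynkin and $\alpha$ is a multiple of its imaginary root;
\item[(II)] $Q$ consists of two parts joined by a single arrow, and $\alpha$ takes the value $1$ at both ends of this arrow;
\item[(III)] $Q$ has an extended Dynkin part, joined to the rest by a single arrow between an extending vertex and a vertex at which $\alpha$ takes the value $1$, and on this part $\alpha$ is a multiple of the imaginary root.
\end{itemize}
In case (I) one has $w^2=0$. In case (II) the restriction of $\alpha$ to either part has odd pairing with $\alpha$, and in case (III) the minimal imaginary root does. Neither can happen, since $w\in2\N(X)$.
\end{proof}

By a \emph{component of class $w$} we mean a connected component of the smooth stack in (S4) which parameterises objects of class $w$. It is irreducible. So if one member is stable of phase $\phi$ in $\sigma$, then so is the general member.

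\begin{lemma}\label{path}
Let $w\in2\N(X)$ have positive square, let $\sigma_t$, $0\leq t\leq1$, be a path, and let $\phi_t$ be a continuous choice of phase for $Z_t(w)$. Suppose that $(w,K)\geq0$ whenever $K$ is $\sigma_t$-stable and $Z_t(K)/Z_t(w)\in(0,1]$. If the general member of a component $\M$ of class $w$ is $\sigma_0$-stable of phase $\phi_0$, then the general member is $\sigma_1$-stable of phase $\phi_1$.
\end{lemma}

\begin{proof}
The set of $t$ for which $\M$ contains a $\sigma_t$-stable object of phase $\phi_t$ is open. At a limit point of this set, (S3) shows that $\M$ contains a semistable object of that phase. This object is indecomposable, so by Lemma \ref{cb} the component also contains a stable one.
\end{proof}

\begin{lemma}\label{test}
Let $\A$ be an $\E$-heart. There is an $\E$-regular object $F=F_+\oplus F_-$ of $\A$ such that
\[\End(F)=\C\times\C,\qquad (v,F_\pm)>0,\qquad \Hom(\A_0,F)=0,\]
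and such that $v(F)=av+x$ with $a>0$ and $x\in C(\A)$.
\end{lemma}

We call such an $F$ a \emph{test object} for $\A$.

\begin{proof}
Choose a rational $\ell$ with $\sigma(\A,\ell)\in\Omega$. Choose a nonzero rational $e\in L_\R$, orthogonal to $\ell$ and so small that $\sigma(\A,\ell\pm e)\in\Omega$. Put
\[x_\pm=\ell\mp(\ell^2/e^2)\,e,\qquad w_\pm=m(nv+x_\pm),\]
where $n$ is a large integer and $m>0$ is chosen so that $w_\pm\in2\N(X)$. Then $(\ell\pm e,x_\pm)=0$ and $w_\pm^2>0$.

On the segment from $\ell-e$ to $\ell+e$, the support property gives a uniform bound $\|v(K)\|\leq c|Z(K)|$ for stable objects $K$. If $Z(K)$ is a positive multiple of $Z(w_\pm)$ and $n$ is large, then $|Z(K)|\leq2(v,K)$, and hence $(w_\pm,K)>0$. By (S2) and Lemmas \ref{cb} and \ref{path}, there are objects $F_\pm\in\A$ of class $w_\pm$ which are stable both at $\ell$ and at $\ell\pm e$.

At $\ell\pm e$ the object $F_\pm$ has phase $\ha$, and it is not isomorphic to any object of $\E$. So it is $\E$-regular. At $\ell$ the objects $F_+$ and $F_-$ are non-isomorphic and stable of the same phase, which is less than $1$. This gives the remaining claims, with $x=2m\ell$.
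\end{proof}

\section{Recovering the heart}

The result of this section holds without any assumption on spherical objects.

\begin{prop}\label{rigid}
If $\A$ and $\A'$ are $\E$-hearts and $\A\cap\E^\perp=\A'\cap\E^\perp$, then $\A=\A'$.
\end{prop}

\begin{proof}
Let $F$ be a test object for $\A'$, of class $av+x$. By Lemma \ref{regular}(c) it lies in $\A$. If $K\in\A_0$ is a subobject of $F$, then $\Hom(E,K)\subset\Hom(E,F)=0$ for all $E\in\E$. Thus $K\in\A\cap\E^\perp\subset\A'_0$, which forces $K=0$. Hence $\Hom(\A_0,F)=0$.

\Step1 We claim that $\A\cap G^\perp=\A'\cap G^\perp$ for every $G\in\A\cap\A'$ of class $2v$.

Take $P\in\A\cap G^\perp$. Its cohomology objects $K^j$ with respect to $\A'$ lie in $\A'_0$. If $K^j\neq0$ then $(v(F),K^j)=(x,K^j)>0$, so $\Hom^1(K^j,F)\neq0$. Lemma \ref{spec} then gives $\Hom^{1-j}(P,F)\neq0$. Since $P\in\A_0$, this forces $j\in\{-1,0\}$, and there is a triangle
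\[K^{-1}[1]\longrightarrow P\longrightarrow K^0.\]
For $E\in\E$ the group $\Hom^2(K^{-1},E)$ lies in an exact sequence between $\Hom^3(P,E)$ and $\Hom^4(K^0,E)$, and so vanishes. By Serre duality and Lemma \ref{regular}(b) we get $K^{-1}\in\A'\cap\E^\perp\subset\A$. The first map in the triangle is then zero, so $K^{-1}=0$ and $P\in\A'$. This inclusion of hearts in $G^\perp$ is an equality.

\Step2 Choose central points of $\Omega$ with hearts $\A$ and $\A'$, and take $E\in\E$. The objects of class $2v$ which are semistable of phase $\ha$ at both points form an open substack containing $E\oplus E$. By Lemma \ref{cb}, the objects which are stable at either given point are open and dense in it. So there is a component $\M$ of class $2v$ whose general member is stable of phase $\ha$ at both points.

The hypothesis of Lemma \ref{path} holds for $w=2v$ along any path of central stability conditions. Hence the general member of $\M$ is stable of phase $\ha$ in any given central stability condition with heart $\A$ or $\A'$.

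\Step3 Next we show that $C(\A)=C(\A')$. Let $S\in\A_0$ be a spherical simple object of class $\delta$. Take $\ell\in C(\A)$ and put $\ell_0=\ell+\ha(\ell,\delta)\delta$. By Lemma \ref{chamber} this is a point of $\Cone$ in the closure of $C(\A)$, and the only mirror containing it is $\delta^\perp$.

Move in $C(\A)$ to a point very near $\ell_0$, and then make a quarter-turn of $Z(\delta)$ as in Lemma \ref{turn}, so that $S$ becomes stable of phase $\ha$. Near $-\ell_0+iv$, only finitely many classes $k$ satisfy $k^2\geq-2$ and $|Z(k)|\leq2v^2$. If such a class has $\operatorname{Im}Z(k)>0$ and $\eta$ is small, then the integer
\[(v,k)=\operatorname{Im}Z(k)-(\eta,k)\]
is non-negative. So Lemma \ref{path} applies along the whole path, and a general $G\in\M$ is stable of phase $\ha$ at its endpoint. In particular $\Hom(G,S)=0$.

By Lemma \ref{regular}(b) and Step 1, it follows that $S\in\A'_0$. Thus $S$ is positive on $C(\A')$. Lemma \ref{chamber} gives $C(\A')\subset C(\A)$, and both are Weyl chambers.

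\Step4 Take any $\ell\in C(\A)$ and put $\sigma=\sigma(\A,\ell)$ and $\sigma'=\sigma(\A',\ell)$. We claim that every $\sigma'$-stable object $P$ of phase $\ha$ is $\sigma$-stable of phase $\ha$.

Choose $G\in\M$ which is stable of phase $\ha$ in both, and is isomorphic neither to $P$ nor to any of its $\sigma$-stable factors. This is possible because the objects of $\M$ move in families of dimension $4v^2+2$. Then $P$ is $G$-regular, so $P\in\A$ by Step 1 and Lemma \ref{regular}(c).

If $P$ is not $\sigma$-stable, its filtration by stable factors gives a short exact sequence
\[0\longrightarrow K\longrightarrow P\longrightarrow Q\longrightarrow0\]
of nonzero objects of $\A$, where $K$ has phases $\geq\ha$ and $Q$ has phases $\leq\ha$. By the choice of $G$ we have $\Hom(K,G)=\Hom(G,Q)=0$. Since $P$ is $G$-regular we also have $\Hom(G,K)=\Hom(Q,G)=0$. So $K$ and $Q$ are $G$-regular, and hence lie in $\A'$. The sequence is then exact in $\A'$, which contradicts the $\sigma'$-stability of $P$.

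\Step5 The image of $\Aut\D(X)$ in the orthogonal group of $\N(X)$ has finite index (see \cite[Section 1.3]{B2}), and is therefore a lattice in $\mathrm O(2,\rho)$. Every orbit of a lattice on the flag manifold of real isotropic lines is dense \cite[Lemma 8.5]{Mo}. The orthogonal complement of a point of $C(\A)$ contains an isotropic line, and this line is not orthogonal to all of $L$. Approximating it, we find $\ell\in C(\A)$ orthogonal to a vector $w$ in the orbit of $(0,0,1)$. Define $\sigma$ and $\sigma'$ using this $\ell$.

By (S5) there is an autoequivalence $\Psi$ which takes $w$ to $\pm(0,0,1)$ and takes $\sigma'$ into the closure of the geometric stability conditions. After composing with a shift, all the objects $\Psi^{-1}(\mathcal O_p)$, $p\in X$, lie in $\P_{\sigma'}(\ha)$. By Step 4 they also lie in $\P_\sigma(\ha)$, and have the same subobjects in both categories.

Take $\tau'$ near $\sigma'$ such that $\Psi(\tau')$ is geometric, and take $\tau$ near $\sigma$ with the same central charge. By (S3) the stability condition $\Psi(\tau)$ is geometric too, with the same phase. So $\tau=\tau'$ by (S5). Uniqueness of path lifting gives $\sigma=\sigma'$.
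\end{proof}

\section{The action of the twist functors}\label{stwist}

Assume from now on that $(*)$ holds, and fix an $\E$-heart $\A$. Let $\Sigma$ be the set of spherical simple objects of $\A_0$ which lie in $\E^\perp$, and let $B$ be the group generated by their twists. It fixes every object of $\E$, and so acts on $\Omega$ and on the set of $\E$-hearts. Its image $W$ in the orthogonal group of $L$ is generated by reflections in mirrors, so $W$ preserves $\Cone$ and acts freely on Weyl chambers.

By $(*)$, distinct objects of $\Sigma$ have pairing $0$ or at least $2$. In the first case they are orthogonal and their twists commute. In the second case we shall use the following observation.
\begin{itemize}
\item[$(\dagger)$] If $S,S'\in\Sigma$ have pairing at least $2$, then $e=v(S)+v(S')$ is non-negative on every simple object of $\A_0$, and is positive on $\Cone$.
\end{itemize}
The first statement follows from Lemma \ref{chamber}. It gives $e^2\geq0$, and $e$ is positive on $C(\A)$, so the second follows.

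All cohomology in this section is taken with respect to $\A$. Fix an integral point $\ell_0\in C(\A)$ and put $h(F)=(\ell_0,u(F))\in\Z$. If $F$ is a test object for any $\E$-heart, of class $av+x$, then Lemma \ref{regular}(a) gives
\begin{equation}\label{ueq}
u(F)=av+x+2y,\qquad y=\sum_{j\text{ odd}}v(H^jF),
\end{equation}
where $y$ is a sum of classes of simple objects of $\A\cap\E^\perp$. In particular $h(F)>0$. Also $(u(F),e)>0$ for every class $e$ as in $(\dagger)$.

\begin{prop}\label{trans}
The group $B$ acts transitively on $\E$-hearts.
\end{prop}

\begin{proof}
Let $\A'$ be an $\E$-heart with test object $F$. Applying an element of $B$ to both, we can assume that $h(F)\leq h(bF)$ for all $b\in B$. We show that then $\A'=\A$. Write $w=v(F)=av+x$, $H=H(F)$ and $u=u(F)$.

\Step1 Let $I=\{S\in\Sigma:(u,S)<0\}$. By $(\dagger)$ its elements are pairwise orthogonal, so $I$ is finite. For $S\in I$ put $r_S=-\ha(u,S)$. A bar will denote orthogonal projection to the complement of the classes of $I$. Thus
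\[\bar u^2=u^2+2\sum_{S\in I}r_S^2.\]

Minimality gives $d_S^\pm(F)\geq0$. By Lemma \ref{tilt}, both $\hom(H,S)$ and $\hom(S,H)$ are therefore at least $r_S$. Since the objects of $I$ are simple, composition embeds $\bigoplus_{S\in I}\Hom(H,S)\otimes\Hom(S,H)$ in $\End(H)$. These endomorphisms have images in $\A_0$, whereas the two summands $H^0(F_\pm)$ of $H$ do not lie in $\A_0$. Hence
\[\hom(H,H)\geq2+\sum_{S\in I}r_S^2.\]

The object $F$ has no negative self-extensions, and no nonzero endomorphism of $F$ vanishes on cohomology. By Lemma \ref{spec} and Serre duality, $\Hom^1(H^jF,H^kF)=0$ for $j\neq k$, and
\[\hom^1(H,H)\leq\hom^1(F,F)=w^2+4.\]
Since $u^2=\hom^1(H,H)-2\hom(H,H)$, we obtain
\begin{equation}\label{upper}
\bar u^2\leq w^2+4-2\Big(\hom(H,H)-\sum_{S\in I}r_S^2\Big)\leq w^2.
\end{equation}

\Step2 We now bound $\bar u^2$ from below. By \eqref{ueq} we have $\bar u=av+p$, where $p=\bar x+2\bar y$. The vector $\bar x$ is the average of $x$ over a finite reflection group, so it lies in $\Cone$. A simple object $P\notin I$ of $\A_0$ has projected class $v(P)+\ha\sum_{S\in I}(v(P),S)\,v(S)$. So $\bar y$ is a non-negative combination of classes of simple objects of $\A\cap\E^\perp$.

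We claim that $(p,P)\geq0$ for every such simple object $P$. If $P$ is not spherical, this follows from Lemma \ref{chamber}. If $P\in I$, the pairing is zero. If $P\in\Sigma\setminus I$ is orthogonal to $I$, then $(p,P)=(u,P)\geq0$. In the remaining case $P$ has pairing at least $2$ with some $S\in I$, and $(p,P)=(p,v(P)+v(S))>0$ by $(\dagger)$.

It follows that $(p,\bar y)\geq0$. If $\bar y^2\leq0$ then
\[p^2=\bar x^2+4(p,\bar y)-4\bar y^2\geq\bar x^2.\]
If $\bar y^2>0$ then $\bar y\in\Cone$, and again $p^2\geq\bar x^2$. In either case
\[\bar u^2\geq a^2v^2+\bar x^2=w^2+\ha\sum_{S\in I}(x,S)^2.\]
The vector $x\in C(\A')$ lies on no mirror. Comparing with \eqref{upper} shows that $I$ is empty and $\hom(H,H)=2$. So $H=H^0(F_+)\oplus H^0(F_-)$, which means that $F\in\A$. Moreover $u=w$, so $x$ is positive on $\Sigma$, and hence on every nonzero object of $\A\cap\E^\perp$.

\Step3 Take $P\in\A'\cap\E^\perp$. If $H^j(P)\neq0$ then $(w,H^jP)>0$, so Lemma \ref{spec} gives $\Hom^{1-j}(P,F)\neq0$. Since $F$ is a test object for $\A'$, this forces $j\in\{-1,0\}$. The heart $\A'\cap\E^\perp$ is therefore a tilt of $\A\cap\E^\perp$, and $H^{-1}(P)[1]\in\A'_0$. If $H^{-1}(P)$ were nonzero, its pairing with $x$ would be both positive and negative. So the two hearts in $\E^\perp$ agree, and Proposition \ref{rigid} applies.
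\end{proof}

\begin{prop}\label{free}
The group $B$ is the right-angled Artin group on $\Sigma$ in which two generators commute when the corresponding objects are orthogonal. It acts freely on $\E$-hearts.
\end{prop}

\begin{proof}
Let $F$ be a test object for $\A$. Let $tb$ be a word of minimal length in the right-angled Artin group, with first letter $t=T_S^{\pm1}$. We prove by induction on the length that $h(tbF)>h(bF)$. If $b$ is empty this follows from $d_S^\pm(F)\geq(v(F),S)>0$.

Otherwise write $b=t'b'$ with $t'=T_{S'}^{\pm1}$. By induction, applying $t'^{-1}$ to $bF$ decreases $h$. If $t'=t$, the claim follows from the inequality $d_S^++d_S^-\geq0$.

Suppose instead that $S'\neq S$ and that $h(tbF)\leq h(bF)$. By Lemma \ref{tilt}, the class $u(bF)$ is non-positive on both $S$ and $S'$. By $(\dagger)$ these objects are orthogonal, so $tt'=t't$. Now $t$ changes $u$ only by multiples of $v(S)$, and $t'$ changes it only by multiples of $v(S')$. Comparing the two routes from $b'F$ to $tt'b'F$ gives
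\[u(tb'F)-u(b'F)=u(tbF)-u(bF).\]
This contradicts the inductive hypothesis for the word $tb'$, which is also of minimal length.

So $h(bF)>h(F)$ for every nontrivial element $b$ of the Artin group. But if $b(\A)=\A$ then $b$ fixes the chamber $C(\A)$, and so acts trivially on $\N(X)$. In that case $u(bF)=v(bF)=v(F)=u(F)$. Hence $b=1$.
\end{proof}

\section{Proof of the main theorem}\label{sproof}

It remains to fit together the regions belonging to the different $\E$-hearts. Define an open convex cone
\[\K=\operatorname{int}\{\ell\in\Cone:(\ell,Q)\geq0\text{ for every quotient $Q$ in $\A$ of an object of }\E\}.\]
Its symmetries come from the following computation.

\begin{lemma}\label{modify}
Let $0\to K\to E\to Q\to0$ be exact in some heart, and let $S$ be a spherical simple object of this heart with $\Hom^*(S,E)=0$. Put $\delta=v(S)$, $p=\hom(K,S)$ and $q=\hom(S,Q)$. Then $(\delta,Q)=p-q$, and $E$ has quotients of classes $v(Q)+p\delta$ and $v(Q)-q\delta$. These are proper and nonzero if $Q$ is.
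\end{lemma}

\begin{proof}
Orthogonality gives $\Hom(S,K)=0$ and $\hom^1(S,K)=q$. Thus $(\delta,Q)=-(\delta,K)=p-q$. The two quotients are $E/\ker(K\to S^{\oplus p})$ and $Q/S^{\oplus q}$. The last statement holds because $S$ is neither a subobject nor a quotient of $E$.
\end{proof}

\begin{lemma}\label{cone}
The cone $\K$ is $W$-invariant, and the Weyl chambers meeting it are the $W$-translates of $C(\A)$. If $\A'$ is an $\E$-heart and $\ell\in C(\A')$, then $\sigma(\A',\ell)\in\Omega$ precisely when $\ell\in\K$.
\end{lemma}

\begin{proof}
By Lemma \ref{modify}, the reflection in $S\in\Sigma$ takes the class of a quotient to a convex combination of classes of quotients. This proves invariance.

Take $\ell\in\K$ on no mirror. After minimising $(\ell,\ell_0)$ over its $W$-orbit, we can assume that $\ell$ is positive on $\Sigma$. Every other simple object of $\A_0$ which is spherical is a quotient of an object of $\E$, by Lemma \ref{regular}(b), and so is positive on $\K$. Thus $\ell\in C(\A)$.

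For the last statement, Proposition \ref{trans} reduces us to the case $\A'=\A$. Then $\sigma(\A,\ell)\in\Omega$ precisely if $(\ell,Q)>0$ for all proper nonzero quotients $Q$ of objects of $\E$. This condition is open by (S3), so it implies $\ell\in\K$. Conversely, it holds for some $\ell$, so each of the linear forms $(-,Q)$ is nonzero on $L_\R$, and is therefore positive on $\K$.
\end{proof}

Now put
\[M=\{(\ell,\eta):\ell\in\K\text{ and }-\ell+i(v+t\eta)\in\P_0^+(X)\text{ for }0<t\leq1\}.\]
This set is open. Indeed, the condition imposed by a root of $L$ does not depend on $t>0$, while for any other root it may be imposed on the compact interval $0\leq t\leq1$. Given a compact subset of $\K$, the roots outside $L$ impose no condition when $\eta$ is small. It follows that $M$ is connected.

\begin{prop}\label{cover}
The map $\pi$ restricts to a covering map $\Omega\to M$.
\end{prop}

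\begin{proof}
The set of values of $\ell$ on $\Omega$ is open. By Lemmas \ref{flow} and \ref{cone}, those values which are on no mirror lie in $\K$. Since $\K$ is open and convex, all of them do. Lemma \ref{flow} then gives $\pi(\Omega)\subset M$. As $\Omega$ is open in $\pi^{-1}(M)$, it is enough by (S1) to show that it is closed there.

Suppose that $\sigma\in\pi^{-1}(M)$ lies in the boundary of $\Omega$. By (S3), near $\sigma$ the set $\Omega$ is defined by finitely many strict linear inequalities $(\ell,Q)>0$, where $Q$ runs over proper nonzero quotients of objects of $\E$ in $\P_\sigma(\ha)$. Replace $\sigma$ by a very general point of a facet of this polyhedral cone. The classes in $\N(X)$ orthogonal to $\ell$ then lie in the span of $v$ and a single vector $k\in L$. Rescaling $\eta$ by $0<t\leq1$ does not change $\P(\ha)$, and by Lemma \ref{flow} it keeps $\sigma$ in the closure of $\Omega$.

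If $\ell$ is on no mirror, we can rescale all the way to $\eta=0$. The resulting central stability condition is a limit of central points of $\Omega$, so its heart is an $\E$-heart. Since $\ell\in\K$, it lies in $\Omega$ by Lemma \ref{cone}. This is impossible, because some object of $\E$ is not simple in $\P(\ha)$.

Otherwise we can take $k$ to be a root. Make $\eta$ so small that $\sigma$ lies in a set $\tilde V$ as in Lemma \ref{turn}, centred at $-\ell+iv$. Applying Lemma \ref{flow} to nearby points of $\Omega$ shows that $\tilde V$ contains a central point of $\Omega$. After applying an element of $B$, we can assume that its heart is $\A$. By Lemma \ref{chamber}, one of $\pm k$ is the class of a spherical simple object $S\in\A_0$. We have $S\in\Sigma$, because its mirror meets $\K$.

By Lemma \ref{turn}, a shift of $S$ is stable of phase $\ha$ in $\sigma$; let $\delta$ be its class. Apply Lemma \ref{modify} to a proper nonzero quotient of some $E\in\E$ in $\P_\sigma(\ha)$. It gives two such quotients, whose pairings with $\delta$ are $-(p+q)$ and $p+q$. Their classes lie in the span of $v$ and $\delta$, so the linear forms they define on $L_\R$ are negatives of each other. These cannot both be positive, so $\Omega$ is empty near $\sigma$. This is a contradiction.
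\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $I\subset\Sigma$ be a set of pairwise orthogonal objects, possibly empty. Write $B_I\cong\Z^I$ and $W_I$ for the subgroups of $B$ and $W$ which it generates. Call a root of $L$ positive if it is positive on $C(\A)$, and put
\[\K_I=\{\ell\in\K:(\ell,\delta)>0\text{ for every positive root }\delta\notin v(I)\}.\]
This set is open, convex and $W_I$-invariant, and it meets exactly the chambers $gC(\A)$ with $g\in W_I$.

The $W$-translates of the sets $\K_I$ cover $\K$. Indeed, take $\ell\in\K$ in the closure of $C(\A)$. The simple objects of $\A_0$ orthogonal to $\ell$ lie in $\Sigma$ and span a negative definite lattice. So they form a set $I$ as above, and $\ell\in\K_I$ by Lemma \ref{chamber}.

Let $M_I\subset M$ be the subset where $\ell\in\K_I$. Rescaling $\eta$ shows that $M_I$ is homotopy equivalent to the complement of the complex hyperplanes $Z(S)=0$, $S\in I$, in the convex set $\K_I\times L_\R$. These hyperplanes have a common point in that set, obtained by averaging over $W_I$. So $M_I$ is homotopy equivalent to the torus $(S^1)^I$.

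Let $\Omega_I$ be the connected component of $\Omega\cap\pi^{-1}(M_I)$ which contains the central points of $\Omega$ with heart $\A$. By Lemma \ref{turn}, the half-turns about the hyperplanes lift to the functors $T_S$, and the generators of $\pi_1(M_I)$ lift to their squares. By Propositions \ref{free} and \ref{cover}, it follows that $\Omega_I$ is the universal cover of $M_I$, and so is contractible. The hearts of its central points are exactly the $b(\A)$ with $b\in B_I$.

By Proposition \ref{trans}, the open sets $b\,\Omega_I$ cover $\Omega$. They are indexed by the cosets $bB_I$. By Lemma \ref{flow}, every connected component of a finite intersection of these sets contains a central point. So the sets intersect precisely when the corresponding cosets do. Since $\K_I\cap\K_J=\K_{I\cap J}$ and $B_I\cap B_J=B_{I\cap J}$, the same remark gives $\Omega_I\cap\Omega_J=\Omega_{I\cap J}$. All nonempty finite intersections are therefore contractible.

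The universal cover of the Salvetti complex of the right-angled Artin group $B$ is contractible \cite{CD}; if $\Sigma$ is infinite, pass to the union over its finite subsets. It is covered by its standard flats $b\,\R^I$, and these have the same pattern of intersections as the sets $b\,\Omega_I$. The nerve theorem shows that $\Omega$ is contractible. Hence so is $U(\E)\cong\C\times\Omega$.

Finally, $U(\E)$ covers $\C^*\times M$. The kernel of $B\to W$ is $B\cap\Aut^0\D(X)$. By Propositions \ref{trans} and \ref{free}, it acts simply transitively on the fibre of $\Omega\to M$ over a point with $\eta=0$. This identifies the deck group.
\end{proof}

\begin{proof}[Proof of Corollary \ref{auto}]
The points $\sigma$ and $\Phi^{-1}(\sigma)$ lie in $U(\E)$ and have the same central charge. By Theorem \ref{main} they differ by an element of $B\cap\Aut^0\D(X)$ composed with an even shift. Now use the fact that $\Aut^0\D(X)$ acts freely.
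\end{proof}

\begin{proof}[Proof of Corollary \ref{moduli}]
Let $\E$ be the set of objects parameterised by $M_\sigma(v)$. This moduli space is smooth and projective, and its Mukai homomorphism $v^\perp\to H^2(M_\sigma(v),\Z)$ is injective \cite[Theorem 6.10]{BM1}. Up to a nonzero factor, this homomorphism sends $v(S)$ to the first Chern class of the relative Hom complex from $S$ to a quasi-universal family. If $S\in\E^\perp$ then this complex is zero, so $v(S)=0$. Thus $\E^\perp$ contains no spherical objects, and $(*)$ holds.
\end{proof}

\section{Final remarks}

Proposition \ref{rigid} shows that, even without $(*)$, an $\E$-heart is determined by its restriction to $\E^\perp$. The first place where the argument needs $(*)$ is the estimate \eqref{upper}. It is natural to expect that Theorem \ref{main} holds in general, with $B$ the Artin group which also has a braid relation for each pair in $\Sigma$ with pairing $1$. To extend the proof one would need a version of \eqref{upper} in which $I$ is an arbitrary ADE configuration. I do not know how to prove such a version.

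\begin{thebibliography}{99}

\bibitem{AS} E. Arbarello and G. Sacc\`a, Singularities of Bridgeland moduli spaces for K3 categories: an update, arXiv:2307.07789.

\bibitem{BB} A. Bayer and T. Bridgeland, Derived automorphism groups of K3 surfaces of Picard rank 1, Duke Math. J. 166 (2017).

\bibitem{BM1} A. Bayer and E. Macr\`\i, Projectivity and birational geometry of Bridgeland moduli spaces, J. Amer. Math. Soc. 27 (2014).

\bibitem{BM2} A. Bayer and E. Macr\`\i, MMP for moduli of sheaves on K3s via wall-crossing: nef and movable cones, Lagrangian fibrations, Invent. Math. 198 (2014).

\bibitem{B1} T. Bridgeland, Stability conditions on triangulated categories, Ann. of Math. 166 (2007).

\bibitem{B2} T. Bridgeland, Stability conditions on K3 surfaces, Duke Math. J. 141 (2008).

\bibitem{CD} R. Charney and M. Davis, Finite $K(\pi,1)$s for Artin groups, in: Prospects in topology, Ann. of Math. Stud. 138 (1995).

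\bibitem{CPZ} H. Chen, L. Pertusi and X. Zhao, Some remarks about deformation theory and formality conjecture, Ann. Univ. Ferrara 70 (2024).

\bibitem{CB} W. Crawley-Boevey, Geometry of the moment map for representations of quivers, Compositio Math. 126 (2001).

\bibitem{Da} B. Davison, Purity and 2-Calabi--Yau categories, Invent. Math. 238 (2024).

\bibitem{FLL} Y.-W. Fan, T.-J. Lee and C. Li, Contractibility of stability spaces of K3 categories I: A convexity criterion, arXiv:2612.42107.

\bibitem{In} M. Inaba, Smoothness of the moduli space of complexes of coherent sheaves on an abelian or a projective K3 surface, Adv. Math. 227 (2011).

\bibitem{IU} A. Ishii and H. Uehara, Autoequivalences of derived categories on the minimal resolutions of $A_n$-singularities on surfaces, J. Differential Geom. 71 (2005).

\bibitem{Li} M. Lieblich, Moduli of complexes on a proper morphism, J. Algebraic Geom. 15 (2006).

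\bibitem{MYY} H. Minamide, S. Yanagida and K. Yoshioka, The wall-crossing behavior for Bridgeland's stability conditions on abelian and K3 surfaces, J. Reine Angew. Math. 735 (2018).

\bibitem{Mo} G. D. Mostow, Strong rigidity of locally symmetric spaces, Ann. of Math. Stud. 78 (1973).

\bibitem{Mu} S. Mukai, On the moduli space of bundles on K3 surfaces I, in: Vector bundles on algebraic varieties, Oxford University Press (1987).

\bibitem{Ou} G. Ouchi, Connected components of spaces of stability conditions on twisted K3 surfaces, arXiv:2612.44494.

\bibitem{ST} P. Seidel and R. Thomas, Braid group actions on derived categories of coherent sheaves, Duke Math. J. 108 (2001).

\bibitem{To} Y. Toda, Moduli stacks and invariants of semistable objects on K3 surfaces, Adv. Math. 217 (2008).

\end{thebibliography}
\end{document}
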